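\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bb}{\mathcal{B}}
\DeclareMathOperator{\cone}{Cone}
\title{Conditions Imposed by Sections of Curves\\ on Arbitrary Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the intersection of a hyperplane $H \subset \pp^r$ with a union of general Brill--Noether curves, of total degree $d$ and total speciality $s$. Larson's \emph{Hyperplane Maximal Rank Theorem} states that $\Gamma$ imposes the expected number of conditions on the complete linear systems of $H$, with possible exceptions for quadrics.

We compute the number of conditions that $\Gamma$ imposes on an \emph{arbitrary} fixed linear system $V$ on $H$. It is always $\min(\dim V, d, d - s + \delta)$, where $\delta$ is the least codimension of a subsystem of $V$ whose members are a fixed divisor plus a quadric. In particular, this determines all exceptions to maximal rank in Larson's theorem. Away from these exceptions, $\Gamma$ imposes the expected number of conditions on every fixed linear system.
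\end{abstract}

\section{Introduction}

We work over $\cc$. By the Brill--Noether theorem, a general curve of genus $g$ has a nondegenerate map of degree $d$ to $\pp^r$ exactly when
\[\rho(d, g, r) = (r + 1)d - rg - r(r + 1) \geq 0.\]
These maps then sweep out a single component of the space of stable maps, whose points are called \emph{BN-curves}. We call $\max(0, g + r - d)$ the \emph{speciality} of such a curve.

Let $r \geq 3$, fix a hyperplane $H \subset \pp^r$, and write $S_m = H^0(\oo_H(m))$. Given independently general BN-curves $C_1, \ldots, C_n$, of degrees $d_i$ and specialities $s_i$, put
\[\Gamma = (C_1 \cup \cdots \cup C_n) \cap H, \qquad d = \sum d_i, \qquad s = \sum s_i.\]
One of the ingredients in Larson's proof of the Maximal Rank Conjecture \cite{mrc} is the following theorem about $\Gamma$.

\begin{thm}[Larson {\cite[Theorem~1.3]{hyp}}] \label{larson}
The restriction map $S_m \to H^0(\oo_\Gamma(m))$ has maximal rank whenever $m \neq 2$ or $s = 0$.
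\end{thm}

This leaves two questions. The first is what happens when $m = 2$ and $s > 0$. It is answered in \cite{hyp} for $r \leq 4$, and also for $n = 1$ by means of the Maximal Rank Conjecture for quadrics. The second arises because, in applications, $\Gamma$ is added to another subscheme $X \subset H$. One then needs the number of conditions that $\Gamma$ imposes on the incomplete linear system $H^0(\mathcal{I}_X(m))$. For $r \leq 4$, the section of a general BN-curve is a general set of points outside of four cases \cite{gen}, and this leads to Theorems~1.4 and~1.5 of \cite{hyp}, which allow any $X$ satisfying certain rank hypotheses. For $r \geq 5$, a dimension count shows that the section fails to be general for infinitely many degrees and genera. Theorem~1.3 of \cite{mrc} treats the case where $X$ is itself a general BN-curve, again assuming $s = 0$ when $m = 2$ and $r \geq 5$.

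Here we answer both questions for all $r$, with no hypothesis on the linear system. For a subspace $V \subset S_m$ with $m \geq 2$, define
\[\delta(V) = \min_{0 \neq F \in S_{m - 2}} \dim \frac{V}{V \cap F S_2}.\]
In other words, $\delta(V)$ is the least number of conditions imposed on $V$ by a hypersurface of degree $m - 2$.

\begin{thm} \label{main}
Let $V \subset S_m$ be any subspace, with $m \geq 2$. For independently general BN-curves $C_1, \ldots, C_n$, the restriction map $V \to H^0(\oo_\Gamma(m))$ has rank exactly
\[\min\big(\dim V,\ d,\ d - s + \delta(V)\big).\]
\end{thm}

The curves are chosen general after $V$ has been fixed. We will also prove the corresponding formula for every subset of $\Gamma$ (Theorem~\ref{subsets}). In terms of ideal sheaves, Theorem~\ref{main} says that for any subscheme $X \subset H$,
\[h^0(\mathcal{I}_{X \cup \Gamma}(m)) = \max\Big(0,\ h^0(\mathcal{I}_X(m)) - d,\ \max_{0 \neq F \in S_{m-2}} h^0\big((\mathcal{I}_X : F)(2)\big) - (d - s)\Big).\]
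Taking $X$ empty, we obtain the whole Hilbert function of $\Gamma$:

\begin{cor} \label{hilb}
The map $S_m \to H^0(\oo_\Gamma(m))$ fails to have maximal rank if and only if $m = 2$ and
\begin{equation} \label{exc}
s > 0 \quad \text{and} \quad d - s < \binom{r + 1}{2}.
\end{equation}
In that case its rank is $d - s$.
\end{cor}

\begin{cor} \label{univ}
Unless \eqref{exc} holds, $\Gamma$ imposes $\min(\dim V, d)$ conditions on every fixed linear system $V$ on $H$.
\end{cor}

For each $r$, condition \eqref{exc} describes finitely many collections of degrees and genera. For $r = 3$ it describes a single curve with $(d, g) = (6, 4)$, and for $r = 4$ a single curve with $(d, g) \in \{(8, 5), (9, 6), (10, 7)\}$. These are the four cases of \cite{gen} mentioned above.

The proof has three parts. First, we specialize a BN-curve to the union of a BN-curve $Y$ in a hyperplane and a cone over a set $\Delta$ of general points of $Y$. Its hyperplane section then specializes to
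\[(Y \cap \Lambda) \cup \Delta \subset Y \subset H,\]
where $\Lambda$ is a hyperplane in $H$. If $Y \cap \Lambda$ imposes independent conditions on $V$, and no member of $V$ contains $Y$, this configuration imposes the expected number of conditions. When $V$ is Borel-fixed, both requirements can be checked on hyperplane sections of $Y$, so we can induct on $r$. Second, we pass from an arbitrary $V$ to its generic initial space, and show that a large system of quadrics in the latter forces one in $V$. Third, having the result for one curve and all $V$, we add the curves one at a time. Neither Theorem~\ref{larson} nor the Maximal Rank Conjecture is used.

Several of these steps build on earlier ideas. Specializing part of a curve into a hypersurface goes back to Hirschowitz \cite{hir}, and attaching $(r + 2)$-secant rational normal curves to Sernesi \cite{ser}. Our cones are closest to the reducible curves of Ballico \cite{ball} and Larson \cite{hyp, rbn}. There the nodes are general points of the hyperplane, whereas here they need only be general on $Y$. The second part is related to work of Fl{\o}ystad \cite{flo} and Fl{\o}ystad--Stillman \cite{fs}, who detect common factors from generic initial spaces. The device of differentiating with respect to a hyperplane comes from that circle of ideas (see also \cite{green}).

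Section~\ref{sec:limits} collects some elementary lemmas, and Section~\ref{sec:cones} constructs the specializations to cones. We treat a single curve in Sections~\ref{sec:mon} and~\ref{sec:one}, first for Borel-fixed $V$ and then for all $V$. Section~\ref{sec:ind} completes the proof.

\medskip

\textit{Notational Conventions}: We use coordinates $[x : y_0 : \cdots : y_{r - 1}]$ on $\pp^r$, with $H = \{x = 0\}$ and $v = [1 : 0 : \cdots : 0]$. For $X \subset H$, we write $V(-X)$ for the subspace of $V$ vanishing on $X$, and $h_V(X)$ for its codimension. A BN-curve in $\pp^r$ has \emph{type $(d, s)$}, where $s \geq 0$, if it has degree $d$ and genus $d - r + s$. Such curves exist if and only if
\begin{equation} \label{rho}
d \geq r(s + 1).
\end{equation}
The degree and speciality of every BN-curve satisfy \eqref{rho}.

\section{Some Lemmas on BN-Curves and Their Limits \label{sec:limits}}

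In this section, we prove the upper bound in Theorem~\ref{main} and set up our specialization arguments. We use the following standard facts for $r \geq 2$; see \cite{gh, gie, eh83, eh87}, and the summaries in \cite[Section~1]{mrc} and \cite[Section~2]{rbn}.
\begin{itemize}
\item A general BN-curve $f \colon C \to \pp^r$ has smooth source. It is an embedding if $r \geq 3$, and birational onto its image if $r = 2$. Its speciality equals $h^1(\oo_C(1))$, and $H^1(\oo_C(2)) = H^1(f^* T_{\pp^r}) = 0$.
\item A nondegenerate stable map with $H^1(f^* T_{\pp^r}) = 0$ is a BN-curve.
\end{itemize}
By the Euler sequence and Serre duality, $H^1(f^* T_{\pp^r})$ vanishes if and only if the \emph{Petri map} $H^0(\oo_{\pp^r}(1)) \otimes H^0(\omega_C(-1)) \to H^0(\omega_C)$ is injective.

\begin{lm} \label{upper}
A general BN-curve $C$ of degree $d$ and speciality $s$ satisfies $h_{S_2}(C \cap H) \leq d - s$.

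If $X \subset H$ is any finite set with $h_{S_2}(X) \leq a$, then $h_V(X) \leq a + \delta(V)$. When equality holds, $V(-X) \subset F S_2$ for every $F$ attaining the minimum in the definition of $\delta(V)$.
\end{lm}
\begin{proof}
The image of $S_2$ in $H^0(\oo_{C \cap H}(2))$ lies in the image of $H^0(\oo_C(2))$, which has dimension $h^0(\oo_C(2)) - h^0(\oo_C(1)) = d - s$. For the remaining assertions, put $W = V \cap F S_2$. Then $h_W(X) \leq a$, so
\[\dim V(-X) \geq \dim W(-X) \geq \dim V - \delta(V) - a. \qedhere\]
\end{proof}

It will be convenient to remember only the cycle of a degenerate curve. Let $\bb(d, g)$ be the closure, in the Chow variety of $\pp^r$, of the locus of general BN-curves of degree $d$ and genus $g$. It is invariant under automorphisms of $\pp^r$, and contains the image cycle of every BN-curve of this degree and genus.

\begin{lm} \label{semi}
If $Z \in \bb(d, g)$ meets $H$ in a finite set $X$, then $h_V(C \cap H) \geq h_V(X)$ for a general $C \in \bb(d, g)$.
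\end{lm}
\begin{proof}
As general curves $C_t$ tend to $Z$, every point of $X$ is a limit of points of $C_t \cap H$. Now use semicontinuity of rank.
\end{proof}

\begin{lm} \label{attach}
Let $Z \in \bb(d, g)$, and let $D$ be a curve through $k$ distinct points of the support of $Z$. Assume that either $D$ is a line and $k \in \{1, 2\}$, or $D$ is a rational normal curve of degree $r$ and $k = r + 2$. Then
\[Z + D \in \bb(d + \deg D, g + k - 1).\]
\end{lm}
\begin{proof}
Choose general BN-curves $C_t$ tending to $Z$, and points $z_i(t) \in C_t$ tending to the $k$ given points $z_i$. The $z_i$ are at most $r + 2$ points in linear general position, so there are automorphisms $\sigma_t$ tending to the identity with $\sigma_t(z_i) = z_i(t)$. Glue $\sigma_t(D)$ to $C_t$ at these points. The bundle $T_{\pp^r}|_D$ is $\oo_{\pp^1}(2) \oplus \oo_{\pp^1}(1)^{\oplus (r - 1)}$ or $\oo_{\pp^1}(r + 1)^{\oplus r}$, so $H^1(T_{\pp^r}|_D(-\sum z_i)) = 0$. Since also $H^1(T_{\pp^r}|_{C_t}) = 0$, the glued map is a BN-curve. Its cycle tends to $Z + D$.
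\end{proof}

\section{Construction of Cones \label{sec:cones}}

For a finite set $\Delta \subset H$, write $\cone(\Delta)$ for the sum of the lines joining $v$ to the points of $\Delta$. The goal of this section is the following specialization.

\begin{prop} \label{cone}
Let $r \geq 3$, and let $d, s, c, u$ be integers with
\[0 \leq u \leq s, \qquad d \geq r(s + 1), \qquad c \geq (r - 1)(u + 1).\]
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $u = s$ and $c \leq d - s - 1$;
\item[(b)] $u < s$, $c < (r - 1)(u + 2)$, and $c \leq d - r - 1$.
\end{enumerate}
Let $Y$ be a general BN-curve of type $(c, u)$ in $H \simeq \pp^{r - 1}$, and $\Delta$ a set of $d - c$ general points of $Y$. Then
\[Y + \cone(\Delta) \in \bb(d, d - r + s).\]
\end{prop}

We keep these hypotheses for the whole section, and write
\[e = d - c, \qquad \gamma = s - u, \qquad j = c - (r - 1)(u + 1).\]
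In case (a), we have $\gamma = 0$ and $e \geq u + 1$. In case (b), we have $0 \leq j \leq r - 2$ and $e \geq r + 1$, and $d \geq r(s + 1)$ gives
\begin{equation} \label{ebound}
e \geq r\gamma + u + 1 - j \geq r(\gamma - 1) + u + 3.
\end{equation}
Thus $e \geq u + 1$ always, and $e \geq r + \gamma$ if $\gamma \geq 1$.

When $\gamma \leq 2$, we will smooth a map that contracts a curve of genus $\gamma$ to $v$. The obstructions are governed by a variant of the Petri map of $Y$. Put $A = H^0(\oo_Y(1))$ and $B = H^0(\omega_Y(-1))$, which have dimensions $r$ and $u$. Given sections
\[\xi \in H^0(\oo_Y(1)(\Delta)) \quad \text{and} \quad w_1, \ldots, w_\gamma \in H^0(\omega_Y(-1)(\Delta)),\]
define $\Phi \colon (A \otimes B) \oplus A^{\oplus \gamma} \oplus B \to H^0(\omega_Y(\Delta))$ by
\[\Phi\Big(\sum y_i \otimes \eta_i,\ a_1, \ldots, a_\gamma,\ \eta\Big) = \sum y_i \eta_i + \sum a_k w_k + \xi \eta.\]

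\begin{lm} \label{petri}
Suppose $\gamma \leq 2$. For general $Y$, $\Delta$, $\xi$, and $w_k$:
\begin{enumerate}
\item The sections $\xi$ and $w_k$ have poles at all points of $\Delta$. If $\gamma = 2$, the values of $w_2 / w_1$ at these points are distinct.
\item The map $\Phi$ is injective.
\end{enumerate}
\end{lm}
\begin{proof}
Since $e - 1 \geq u$, we have $H^1(\oo_Y(1)(\Delta - p)) = 0$ for each $p \in \Delta$. So $\xi$ has a pole at $p$. If $\gamma \geq 1$, then any $e - \gamma \geq r$ points of $\Delta$ span $H$. By Serre duality, the polar parts of a section of $\omega_Y(-1)(\Delta)$ can therefore be prescribed at any $\gamma$ points of $\Delta$. This proves the first assertion.

If $\gamma = 0$, then for an element of $\ker \Phi$ the product $\xi \eta$ is regular. Hence $\eta$ vanishes on $\Delta$, so $\eta = 0$, and we conclude by injectivity of the Petri map of $Y$.

For $\gamma \in \{1, 2\}$, we construct one example and then deform it. Let $Y_0$ be a general BN-curve of type $((r - 1)(u + 1), u)$ in $H$, and $\Sigma$ a set of $r + 1$ general points of $Y_0$. If $j = 0$, take $Y = Y_0$ and $\Delta_1 = \Sigma$. If $j \geq 1$, partition $\Sigma$ into sets $\Sigma'$ and $\Sigma''$ of sizes $j + 1$ and $r - j$. Their spans meet in a single point $z$, and $\Sigma' \cup \{z\}$ is in linear general position in the span of $\Sigma'$. Choose a rational normal curve $R$ of degree $j$ through $\Sigma' \cup \{z\}$, and take
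\[Y = Y_0 \cup_{\Sigma'} R \quad \text{and} \quad \Delta_1 = \Sigma'' \cup \{z\},\]
where $z$ is regarded as a point of $R$. The bundles $\oo_Y(1)$, $\omega_Y(-1)$, and $\omega_Y(-1)(\Delta_1)$ have degrees $j$, $-1$, and $0$ on $R$. So for any $j$, restriction to $Y_0$ gives
\begin{gather*}
A = H^0(\oo_{Y_0}(1)), \qquad B = H^0(\omega_{Y_0}(-1)), \\
H^0(\omega_Y(-1)(\Delta_1)) \subset H^0(\omega_{Y_0}(-1)(\Sigma)).
\end{gather*}
The $r + 1 - j$ points of $\Delta_1$ are linearly dependent in $H$. By Riemann--Roch, there is a section $w_1$ of $\omega_Y(-1)(\Delta_1)$ which is not in $B$. Its restriction to $Y_0$ has a pole at every point of $\Sigma$, since all proper subsets of $\Sigma$ are linearly independent.

Complete $\Delta_1$ to a set $\Delta$ of $e$ points by adding general points of $Y_0$. By \eqref{ebound}, we add at least $u + r(\gamma - 1)$ points. Among them choose a subset $\Delta_0$ of size $u$ and, if $\gamma = 2$, a disjoint subset $\Delta_2$ of size $r$. Fix a point $p \in \Delta_1$ lying on $Y_0$. By Riemann--Roch, there is a section $\xi$ of $\oo_Y(1)(\Delta_0 + p)$ with poles at all points of $\Delta_0$. If $\gamma = 2$, there is likewise a section $w_2$ of $\omega_Y(-1)(\Delta_2 + p)$ with poles at all points of $\Delta_2$.

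Now restrict a relation $\sum y_i \eta_i + \sum a_k w_k + \xi \eta = 0$ to $Y_0$. The poles along $\Delta_0$ show that $\eta$ vanishes at $u$ general points, so $\eta = 0$. If $\gamma = 2$, the poles along $\Delta_2$ show that $a_2 = 0$. The poles along $\Sigma$ then show that $a_1 = 0$. Finally, all $\eta_i$ vanish because the Petri map of $Y_0$ is injective. Thus $\Phi$ is injective in this example.

In particular the Petri map of $Y$ is injective, so $Y$ is a BN-curve of type $(c, u)$. Under a small deformation of $(Y, \Delta)$, the dimension of $A$ remains $r$, by semicontinuity and nondegeneracy; hence that of $B$ remains $u$. Moreover,
\[H^1(\oo_Y(1)(\Delta)) = H^1(\omega_Y(-1)(\Delta)) = 0,\]
because $\Delta$ contains at least $e - 1 \geq \max(u, r)$ general points of $Y_0$. So all the sections involved deform with $(Y, \Delta)$, and $\Phi$ remains injective.
\end{proof}

In the next proof we twist by a component of the special fiber, as in the theory of limit linear series (compare \cite{em}). The differentials on the contracted component are matched with linear relations among the points of $\Delta$; for the necessity of conditions of this kind, see \cite{rs}.

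\begin{lm} \label{smooth}
Proposition~\ref{cone} holds when $\gamma \leq 2$.
\end{lm}
\begin{proof}
Take general data as in Lemma~\ref{petri}, and write $\Delta = \{p_1, \ldots, p_e\}$. Choose a smooth curve $E$ of genus $\gamma$, a basis $\theta_1, \ldots, \theta_\gamma$ of $H^0(\omega_E)$, and distinct points $q_1, \ldots, q_e \in E$. If $\gamma = 2$, choose the $q_i$ so that
\[[\theta_1(q_i) : \theta_2(q_i)] = [w_1(p_i) : w_2(p_i)];\]
this is possible because the canonical map $E \to \pp^1$ is surjective. Gluing $p_i$ to $q_i$ gives a nodal curve $C_0 = Y \cup E$ of genus
\[g = (c - r + 1 + u) + \gamma + e - 1 = d - r + s.\]

We define three line bundles on $C_0$. Let $\mathcal{P}$ be obtained by gluing $\omega_Y(-1)(\Delta)$ to $\omega_E$ in such a way that each pair $(w_k, \theta_k)$ is a section; for $\gamma = 0$, use any gluing. Restriction to $Y$ identifies $H^0(\mathcal{P})$ with $B \oplus \langle w_1, \ldots, w_\gamma \rangle$, which has dimension $s$.

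Let $\mathcal{N} = \omega_{C_0} \otimes \mathcal{P}^{-1}$. Then $\mathcal{N}|_Y = \oo_Y(1)$ and $\mathcal{N}|_E = \oo_E(\sum q_i)$, and $h^0(\mathcal{N}) = d + 1 - g + s = r + 1$. The sections vanishing on $Y$ form a copy of $H^0(\oo_E)$. Hence $y_0, \ldots, y_{r - 1} \in A$ extend to sections of $\mathcal{N}$, which we denote by the same letters.

Finally, let $\mathcal{L}$ be obtained by gluing $\oo_Y(1)(\Delta)$ to $\oo_E$ in such a way that $x = (\xi, 1)$ is a section. We claim that the multiplication map
\begin{equation} \label{obs}
(x, y_0, \ldots, y_{r - 1}) \colon H^1(\oo_{C_0}) \to H^1(\mathcal{L}) \oplus H^1(\mathcal{N})^{\oplus r}
\end{equation}
is surjective. Dually, suppose $x \eta + \sum y_i \eta_i = 0$, with $\eta \in H^0(\omega_{C_0} \otimes \mathcal{L}^{-1})$ and $\eta_i \in H^0(\mathcal{P})$. Since $\eta|_Y \in B$, the injectivity of $\Phi$ shows that $\eta$ and all $\eta_i$ vanish on $Y$. Thus $\eta_i = 0$. As $x$ has no zeros on $E$, it follows that $\eta = 0$ too.

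Let $\mathcal{C}$ be a smoothing of $C_0$ over a disc, with equation $\alpha_i \beta_i = \lambda_i t$ at the $i$th node. Here $\alpha_i$ and $\beta_i$ are local coordinates on $Y$ and $E$, and $\lambda_i \in \cc^*$. The bundle $\oo_{\mathcal{C}}(E)|_{C_0}$ is obtained from $\oo_Y(\Delta)$ and $\oo_E(-\sum q_i)$ by identifying the local generators $1 / \alpha_i$ and $\beta_i / \lambda_i$. We may therefore choose the $\lambda_i$ so that
\[\mathcal{L} \simeq \mathcal{N} \otimes \oo_{\mathcal{C}}(E)|_{C_0}.\]

Line bundles on curves are unobstructed, so $\mathcal{N}$ extends to a line bundle $\tilde{\mathcal{N}}$ on $\mathcal{C} \times T$, where $T$ is a ball whose tangent space is identified with $H^1(\oo_{C_0})$ by the Kodaira--Spencer map. Represent the cohomology of $\tilde{\mathcal{N}}(E)$ and of $\tilde{\mathcal{N}}$ by two-term complexes of vector bundles on the base. The tuples consisting of a point $(t, \tau)$ of the base, a section of the first bundle, and $r$ sections of the second, are cut out by the differentials of these complexes. At our tuple, the derivative of these equations with $t$ held fixed is surjective, precisely because \eqref{obs} is. By the implicit function theorem, after shrinking the disc, $\mathcal{N}$ extends to $\mathcal{C}$ in such a way that the $y_i$ extend to sections of $\mathcal{N}$, and $x$ to a section of $\mathcal{N}(E)$.

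Let $\zeta$ be the section of $\oo_{\mathcal{C}}(E)$ vanishing on $E$. Then
\[f = [x : \zeta y_0 : \cdots : \zeta y_{r - 1}]\]
is a morphism to $\pp^r$ near $C_0$. It contracts $E$ to $v$, and restricts on $Y$ to $[\xi : y_0 : \cdots : y_{r - 1}]$, which is nondegenerate since $\xi \notin A$. The surjectivity of \eqref{obs} persists on nearby fibers, where it says that $H^1(f_t^* T_{\pp^r}) = 0$. So $f_t$ is a BN-curve for small $t \neq 0$.

The image cycle of $[\xi : y_0 : \cdots : y_{r - 1}]$ therefore lies in $\bb(d, g)$. So does that of $[\lambda \xi : y_0 : \cdots : y_{r - 1}]$ for each $\lambda \neq 0$. Since $\xi$ has a simple pole at each point of $\Delta$, these cycles tend to $Y + \cone(\Delta)$ as $\lambda \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cone}]
We induct on $\gamma$; by Lemma~\ref{smooth}, we may assume $\gamma \geq 3$. Then $e - r \geq r + 3$ by \eqref{ebound}, so $(d - r, s - 1, c, u)$ again satisfies (b). Partition $\Delta = \Delta^- \cup \Delta^+$ with $\# \Delta^+ = r$, and write $g = d - r + s$. By induction,
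\[Y + \cone(\Delta^-) \in \bb(d - r, g - r - 1).\]
On one line of $\cone(\Delta^-)$, choose two points not in $H$. Together with $\Delta^+$ they form $r + 2$ points in linear general position, so they lie on a rational normal curve $R$ of degree $r$. Lemma~\ref{attach} gives $Y + \cone(\Delta^-) + R \in \bb(d, g)$. Now scale the coordinate $x$ by $\lambda$ and let $\lambda \to \infty$. This fixes $Y$ and $\cone(\Delta^-)$, and carries $R$ to $\cone(R \cap H) = \cone(\Delta^+)$.
\end{proof}

\section{The Monomial Case \label{sec:mon}}

In this section we treat one curve and a Borel-fixed linear system. We set $y_0 = 1$, and use $y_1, \ldots, y_{r - 1}$ as affine coordinates on $H$.

A \emph{staircase} is a finite set $M$ of monomials in $y_1, \ldots, y_{r - 1}$ such that
\[y_j \mu \in M \quad \Rightarrow \quad \mu \in M \ \text{ and } \ y_i \mu \in M \ \text{ for all } 1 \leq i < j.\]
Staircases are the finite lower sets of a partial order. So between two nested staircases there are staircases of every intermediate size. We write $M_k$ for the set of elements of degree $k$, and $h_M(X)$ for the number of conditions imposed by $X$ on the span of $M$. Put
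\[q(M) = \#\{\mu \in M : \deg \mu \leq 2\} \quad \text{and} \quad \epsilon(M) = \#\{\mu \in M : \deg \mu \geq 3\}.\]

\begin{prop} \label{mon}
Let $r \geq 2$, and let $C$ be a general BN-curve in $\pp^r$ of degree $d$ and speciality $s$. For any staircase $M$,
\[h_M(C \cap H) \geq \min\big(\# M,\ d,\ d - s + \epsilon(M)\big).\]
\end{prop}

We begin with two combinatorial lemmas. In both, $r \geq 3$, $s \geq 0$, and $d \geq r(s + 1)$.

\begin{lm} \label{resize}
For any staircase $M$, there are staircases $M^- \subset M$ and $M^+ \supset M^-$ with
\[\# M^- = \min\big(\# M, d, d - s + \epsilon(M)\big), \qquad \# M^+ = d, \qquad \epsilon(M^+) \geq s.\]
\end{lm}
\begin{proof}
We first find $M^-$ of the required size with $q(M^-) \leq d - s$. If $q(M) \leq d - s$, any staircase of that size in $M$ will do. Otherwise, the required size is $d - s + \min(s, \epsilon(M))$. Choose a staircase $P \subset M$ with $q(P) = q(M)$ and $\epsilon(P) = \min(s, \epsilon(M))$. The elements of $P$ of degree at least $3$, together with the monomials $\mu$ of degree at most $2$ such that $y_1^{3 - \deg \mu} \mu \in P$, form a staircase $P' \subset P$. It satisfies $q(P') \leq 2s + 1 \leq d - s$. We take $M^-$ between $P'$ and $P$ with $q(M^-) = d - s$.

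To obtain $M^+$, add the missing powers of $y_1$ in increasing order until there are $d$ elements. We need $q(M^+) \leq d - s$, which is clear if $s = 0$ or $y_1^2 \in M^-$. Otherwise $M^-$ consists of monomials of degree at most $1$, and $q(M^+) \leq r + 1 \leq d - s$.
\end{proof}

\begin{lm} \label{numbers}
Let $M$ be a staircase with $\# M = d$ and $\epsilon(M) \geq s$, and let $M' \subset M$ consist of the monomials not involving $y_{r - 1}$. There are integers $c$ and $u$ satisfying the hypotheses of Proposition~\ref{cone}, such that
\begin{gather}
c \leq \# M' \quad \text{and} \quad u \leq \epsilon(M'), \label{first} \\
\# M_2 \leq c - u \quad \text{and} \quad \# M_k \leq c \ \text{ for all } k \geq 2. \label{second}
\end{gather}
\end{lm}
\begin{proof}
Write $b = \# M'$ and $\epsilon' = \epsilon(M')$. Either $M' = M$, or $M'$ contains $1, y_1, \ldots, y_{r - 2}$; in both cases $b \geq r - 1$. Take
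\[u = \min\left(s, \left\lfloor \frac{b}{r - 1} \right\rfloor - 1\right) \quad \text{and} \quad c = \begin{cases} \min(b, d - s - 1) & \text{if $u = s$;} \\ \min(b, d - r - 1) & \text{if $u < s$.} \end{cases}\]
We have $d - s - 1 \geq (r - 1)(s + 1)$, and $d - r - 1 \geq (r - 1)s$ when $s \geq 1$. Hence $c \geq (r - 1)(u + 1)$. If $u < s$, then $c \leq b < (r - 1)(u + 2)$. So the hypotheses of Proposition~\ref{cone} hold.

Suppose that $u > \epsilon'$. Then $\epsilon' < s \leq \epsilon(M)$, so some element of $M$ of degree at least $3$ involves $y_{r - 1}$. This forces $y_1^2 y_i \in M'$ for $1 \leq i \leq r - 2$, so $\epsilon' \geq r - 2$. On the other hand,
\[(r - 1)(\epsilon' + 2) \leq (r - 1)(u + 1) \leq b \leq \binom{r}{2} + \epsilon'.\]
Together these give $(r - 2)^2 + 2(r - 1) \leq \binom{r}{2}$, that is, $r^2 - 3r + 4 \leq 0$, which is impossible. This proves \eqref{first}. For \eqref{second}, there are three cases.

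\emph{Case $c = b$.} Setting $y_{r - 1} = 1$ maps each $M_k$ injectively to $M'$, and maps $M_2$ to monomials of degree at most $2$. So $\# M_k \leq b$ and $\# M_2 \leq b - \epsilon' \leq b - u$.

\emph{Case $u < s$ and $c = d - r - 1$.} Here $b < (r - 1)(s + 1) < d$, so $M$ contains all $r$ monomials of degree at most $1$. It also contains $y_1^2$ and $y_1^3$, as $\epsilon(M) \geq 1$. Hence $\# M_k \leq d - r - 1$ for $k \geq 2$, and $\# M_2 \leq d - r - s \leq c - u$.

\emph{Case $u = s$ and $c = d - s - 1$.} Since $\# M_k \leq (r - 1) \cdot \# M_{k - 1}$, we have $\# M_k \leq d - d/r \leq c$. Let $l \leq r$ be the number of elements of $M$ of degree at most $1$. If $l \geq s + 1$, then $\# M_2 \leq d - s - l \leq c - u$. If $l \leq s$, then
\[\# M_2 \leq \binom{l}{2} \leq \frac{(r - 1)s}{2} \leq (r - 2)s \leq d - 2s - 1 = c - u. \qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mon}]
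We induct on $r$. For $r = 2$, the set $M$ consists of the first $\# M$ powers of $y_1$, and $C \cap H$ consists of $d$ distinct points of the affine line. These impose $\min(\# M, d)$ conditions.

Let $r \geq 3$. It suffices to treat curves of type $(d, s)$. Indeed, if $d > g + r$, Lemma~\ref{attach} lets us specialize $C$ to a general curve of type $(g + r, 0)$ together with $d - g - r$ lines joining it to general points of $H$. Each such point imposes one more condition as long as the linear system is nonzero. By Lemma~\ref{resize}, we may also assume $\# M = d$ and $\epsilon(M) \geq s$. We must then show $h_M(C \cap H) = d$.

Take $c$ and $u$ from Lemma~\ref{numbers}, and $Y$ and $\Delta$ as in Proposition~\ref{cone}. Let $\Lambda \subset H$ be the hyperplane $y_{r - 1} = 0$. The automorphism of $\pp^r$ which adds $y_{r - 1}$ to $x$ preserves each line through $v$. It therefore carries $Y + \cone(\Delta)$ to a cycle meeting $H$ in $(Y \cap \Lambda) \cup \Delta$. By Lemma~\ref{semi}, it is enough to show that this set imposes $d$ conditions.

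The inductive hypothesis and \eqref{first} give
\[h_M(Y \cap \Lambda) = h_{M'}(Y \cap \Lambda) = c.\]
As $\Delta$ consists of $d - c$ general points of the irreducible curve $Y$, it remains only to show that no nonzero $f$ in the span of $M$ vanishes on $Y$.

Such an $f$ has degree $k \geq 2$, since $Y$ is nondegenerate. Its part of degree $k$ lies in the span of $M_k$, and vanishes on $Y \cap \Lambda_\infty$, where $\Lambda_\infty = \{y_0 = 0\}$ is the hyperplane at infinity in $H$. Setting $y_1 = 1$ turns $M_k$ into a staircase $P$ in the affine coordinates $y_2, \ldots, y_{r - 1}$ on $\Lambda_\infty$. The elements of $P$ of degree at most $2$ come from the elements of $M_k$ divisible by $y_1^{k - 2}$, and these lie in $y_1^{k - 2} M_2$. So \eqref{second} gives $\# P \leq c$ and $q(P) \leq c - u$. By the inductive hypothesis, $h_P(Y \cap \Lambda_\infty) = \# P$. The part of $f$ of degree $k$ is thus zero, a contradiction.
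\end{proof}

\section{\boldmath The Case $n = 1$ \label{sec:one}}

We now allow an arbitrary subspace $V \subset S_m$. Use the reverse lexicographic order with $y_0 > y_1 > \cdots > y_{r - 1}$. By the theorem of Galligo and Bayer--Stillman \cite[Section~15.9]{eis}, the space of initial terms of $V$ is the same in all sufficiently general coordinate systems, and is Borel-fixed. Setting $y_0 = 1$ in its monomials thus gives a staircase $M$ with $\# M = \dim V$. We call it the \emph{generic staircase} of $V$.

The initial space is a limit of translates of $V$ under $\mathrm{GL}_r$, and the family of sections of BN-curves is invariant under this group. By semicontinuity, a general BN-curve therefore satisfies
\begin{equation} \label{gin}
h_V(C \cap H) \geq h_M(C \cap H).
\end{equation}
To use this, we must compare $\epsilon(M)$ with $\delta(V)$.

\begin{lm} \label{factor}
Let $M$ be the generic staircase of $V$, and $\epsilon = \epsilon(M)$. If
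\[q(M) > (r - 1)(\epsilon + 2) + 1,\]
then $\delta(V) \leq \epsilon$.
\end{lm}
\begin{proof}
Put $k = \epsilon + 2$. If every element of $M_2$ were divisible by some $y_i$ with $i < k$, we would have $q(M) \leq r + (k - 1)(r - 1)$, contrary to hypothesis. Hence $k \leq r - 1$ and $y_k^2 \in M$.

\emph{Step 1: For a general linear space $\Lambda \subset H$ of dimension $k - 1$, there is a nonzero form $F_\Lambda$ on $\Lambda$ such that $F_\Lambda \cdot H^0(\oo_\Lambda(2))$ is a subspace of $V|_\Lambda$ of codimension at most $\epsilon$.}

In general coordinates, $V$ contains a form with initial monomial $y_0^{m - 2} y_k^2$. By the definition of the order, its restriction to $\{y_{k + 1} = \cdots = y_{r - 1} = 0\}$ is divisible by $y_k^2$ but not by $y_k^3$. So for a general $k$-plane $\Pi \subset H$ and a general linear form $\ell$ on $\Pi$, the space $V|_\Pi$ contains a form $\ell^2 F_\ell$ with $\ell \nmid F_\ell$. The spaces $\{F : \ell^2 F \in V|_\Pi\}$ form a vector bundle over a dense open set of linear forms, so locally we can take $F_\ell$ to depend holomorphically on $\ell$. For any linear form $\lambda$, the space $V|_\Pi$ then contains
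\[\frac{d^2}{dt^2}\Big|_{t = 0} (\ell + t \lambda)^2 F_{\ell + t \lambda} \equiv 2 \lambda^2 F_\ell \pmod{\ell}.\]
Let $\Lambda = \{\ell = 0\} \subset \Pi$ and $F_\Lambda = F_\ell|_\Lambda$. Squares span the quadrics, so $F_\Lambda \cdot H^0(\oo_\Lambda(2)) \subset V|_\Lambda$.

On the other hand, a form whose initial monomial involves one of $y_k, \ldots, y_{r - 1}$ vanishes on $\{y_k = \cdots = y_{r - 1} = 0\}$. So $\dim V|_\Lambda$ is at most the number of elements of $M$ in the variables $y_1, \ldots, y_{k - 1}$. This number is at most $h^0(\oo_\Lambda(2)) + \epsilon$.

\emph{Step 2: There is a form $F \in S_{m - 2}$ such that $F|_\Lambda$ is a nonzero multiple of $F_\Lambda$ for a Zariski dense set of $\Lambda$.}

If $\epsilon = 0$, then $\Lambda$ is a line, and $F_\Lambda$ is the greatest common divisor of $V|_\Lambda$. We take $F$ to be the greatest common divisor of $V$; this works because a general line misses the base locus of $V / F$.

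Suppose $\epsilon \geq 1$. Let $\phi$ be the rational map on $H$ given by $V$, and $U$ the open set of points outside the base locus of $V$ where $d\phi$ has its maximal rank $\kappa$. The elements of $V$ with initial monomials $y_0^m, y_0^{m - 1} y_1, \ldots, y_0^{m - 1} y_k$ have independent $1$-jets at $[1 : 0 : \cdots : 0] \in H$. Hence $\kappa \geq k$. For $p \in U$, the $(k - 1)$-dimensional subspaces of $T_p H$ meeting $\ker d\phi_p$ nontrivially have codimension at least $\kappa - k + 2 \geq 2$ in the Grassmannian. So for general $\Lambda$, the map $\phi|_{\Lambda \cap U}$ is an immersion away from a subset of codimension at least $2$.

Let $D \subset \Lambda$ be an irreducible component of $\{F_\Lambda = 0\}$. Then $\dim D = \epsilon$, while $\dim V|_D \leq \epsilon$ by Step~1. If $D$ met $U$, then $\phi$ would map $D \cap U$ into $\pp^{\epsilon - 1}$, and so $\phi|_{\Lambda \cap U}$ would fail to be an immersion along a divisor. Hence $D \subset H \smallsetminus U$.

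Let $G_1, \ldots, G_a$ be the equations of the irreducible hypersurfaces contained in $H \smallsetminus U$. Since $\dim \Lambda \geq 2$, the forms $G_i|_\Lambda$ are irreducible by Bertini's theorem, and the other components of $H \smallsetminus U$ meet $\Lambda$ in codimension at least $2$. So up to a scalar, $F_\Lambda$ is the restriction of a product of powers of the $G_i$. There are only finitely many such products of degree $m - 2$, and one of them occurs for a dense set of $\Lambda$.

\emph{Step 3: We have $\dim V / (V \cap F S_2) \leq \epsilon$.}

By Steps~1 and~2 and semicontinuity, the map
\begin{equation} \label{modF}
V \to H^0(\oo_\Lambda(m)) \big/ F \cdot H^0(\oo_\Lambda(2))
\end{equation}
has rank at most $\epsilon$ for \emph{every} $\Lambda$ of dimension $\epsilon + 1$ on which $F$ is not identically zero. Fix a point $p \in H$ with $F(p) \neq 0$. If $f \in S_m$ is not divisible by $F$, the same is true after restriction to a general line through $p$. To see this, take coordinates with $p = [1 : 0 : \cdots : 0]$, so that $F$ is monic in $y_0$, and divide $f$ by $F$ with remainder.

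If $\dim V / (V \cap F S_2) > \epsilon$, we can therefore successively choose $\epsilon + 1$ lines through $p$ so that divisibility by $F$ on all of them imposes at least $\epsilon + 1$ conditions on $V$. These lines lie in some $\Lambda$ of dimension $\epsilon + 1$. For this $\Lambda$, the map \eqref{modF} has rank at least $\epsilon + 1$, a contradiction.
\end{proof}

\begin{prop} \label{one}
Theorem~\ref{main} holds when $n = 1$.
\end{prop}
\begin{proof}
The upper bound is Lemma~\ref{upper}. For the lower bound, let $M$ be the generic staircase of $V$, and $\epsilon = \epsilon(M)$. By \eqref{gin} and Proposition~\ref{mon},
\[h_V(\Gamma) \geq \min(\dim V, d, d - s + \epsilon).\]
We are done unless $d - s + \epsilon < \min(\dim V, d)$. In that case $\epsilon \leq s - 1$, and \eqref{rho} gives
\[q(M) > d - s \geq (r - 1)(s + 1) + 1 \geq (r - 1)(\epsilon + 2) + 1.\]
Lemma~\ref{factor} then yields $h_V(\Gamma) \geq d - s + \epsilon \geq d - s + \delta(V)$.
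\end{proof}

\section{\boldmath The Induction on $n$ \label{sec:ind}}

In this section, we prove Theorem~\ref{main} in the following stronger form.

\begin{thm} \label{subsets}
Let $r \geq 3$ and $m \geq 2$, and fix $V \subset S_m$. Let $C_1, \ldots, C_n$ be independently general BN-curves of degrees $d_i$ and specialities $s_i$, and let $\Gamma_i \subset C_i \cap H$ be any subset of cardinality $a_i$. Then
\[h_V(\Gamma_1 \cup \cdots \cup \Gamma_n) = \min\Big(\dim V,\ \sum a_i,\ \delta(V) + \sum \min(a_i, d_i - s_i)\Big).\]
\end{thm}
\begin{proof}
Extending our earlier notation, we write
\[\Gamma = \bigcup \Gamma_i, \qquad d = \sum a_i, \qquad s = \sum \max(0, a_i - d_i + s_i).\]
The claim is then that $h_V(\Gamma) = \min(\dim V, d, d - s + \delta(V))$. Lemma~\ref{upper} shows that $h_{S_2}(\Gamma) \leq d - s$, and gives the upper bound. If $a_i = d_i - t$ with $0 \leq t < s_i$, then $a_i \geq r(s_i - t + 1) \geq 2r$ by \eqref{rho}. Consequently:
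\begin{itemize}
\item[($*$)] If $s > 0$, then $d \geq r(s + 1)$, and $\Gamma$ contains $2r$ points in linear general position.
\end{itemize}

The monodromy group of a general hyperplane section of an irreducible curve is the full symmetric group \cite[Chapter~III]{acgh}. So the sets $\Gamma_i$ of a given size form an irreducible family, and $h_V(\Gamma_i)$ depends only on that size. It follows that $h_V(\Gamma_i) = \min(a_i, h_V(C_i \cap H))$. The case $n = 1$ is thus a consequence of Proposition~\ref{one}.

For $n \geq 2$, let $\Gamma' = \Gamma_1 \cup \cdots \cup \Gamma_{n - 1}$ and $\Gamma'' = \Gamma_n$, with invariants $(d', s')$ and $(d'', s'')$. They vary independently over irreducible parameter spaces $T'$ and $T''$. By induction, the formula holds for each of them and every fixed linear system. Put $K = V(-\Gamma)$. We may assume
\begin{equation} \label{fail}
K \neq 0 \quad \text{and} \quad h_V(\Gamma) < d,
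\end{equation}
and must show that $h_V(\Gamma) \geq d - s + \delta(V)$.

It suffices to find a nonzero $F \in S_{m - 2}$, \emph{independent of $\Gamma$}, with $K \subset F S_2$ for general $\Gamma$. Indeed, we then have $K = W(-\Gamma)$ for $W = V \cap F S_2$. Every subspace of $W$ has $\delta = 0$. Applying the formula to $\Gamma'$ and then to $\Gamma''$, and using $K \neq 0$, gives $\dim K = \dim W - (d - s)$. Hence
\[h_V(\Gamma) = d - s + \dim V / W \geq d - s + \delta(V).\]
So we suppose that there is no such $F$, and seek a contradiction.

If $h_V(\Gamma') < d'$, then since $V(-\Gamma') \neq 0$, the formula gives $h_V(\Gamma') = d' - s' + \delta(V)$. The equality case of Lemma~\ref{upper} would then supply such an $F$. Thus $h_V(\Gamma') = d'$. By \eqref{fail}, the set $\Gamma''$ imposes fewer than $d''$ conditions on $V(-\Gamma')$, with nonzero kernel $K$. The formula for $\Gamma''$ and Lemma~\ref{upper} now show that $s'' > 0$, and that $K \subset F' S_2$ for any $F'$ attaining $\delta(V(-\Gamma'))$. After replacing $T'$ by an irreducible variety dominating it, we may take $F'$ to be a function on $T'$. Symmetrically, $s' > 0$ and $K \subset F'' S_2$, where $F''$ is a function on $T''$.

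A nonzero element of $K$ can thus be written as
\[F' Q'' = F'' Q',\]
where $Q'$ and $Q''$ are quadrics. Since $F'$ does not depend on $\Gamma''$, it vanishes at no point of $\Gamma''$. So $Q''$ contains $\Gamma''$, and likewise $Q'$ contains $\Gamma'$. Two hyperplanes of $H$ contain at most $2r - 2$ points in linear general position, so both quadrics are irreducible by ($*$).

If $F'$ and $F''$ were proportional at the general point of $T' \times T''$, they would be constant up to scalars, which we have excluded. So $Q'$ and $Q''$ are coprime, and
\[F' = G Q' \quad \text{and} \quad F'' = G Q'', \quad \text{where} \quad G = \gcd(F', F'').\]
When either of $F'$ and $F''$ is held fixed, there are only finitely many possibilities for $G$ up to scalars. So $G$ is generically constant along both factors of $T' \times T''$, and we may take it to be a fixed form. Then $Q'$ is a function on $T'$, and $Q''$ is a function on $T''$. Every element of $K$ is divisible by $G Q' Q''$, which has degree $m$. Hence $K$ is spanned by $G Q' Q''$, and \eqref{fail} gives
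\begin{equation} \label{small}
\dim V \leq d.
\end{equation}

Let $U', U'' \subset S_2$ be the spans of all the quadrics $Q'$ and of all the quadrics $Q''$. Then $G \cdot U' U'' \subset V$. A general $\Gamma'$ lies on a member of the fixed linear system $U'$, so the formula for $\Gamma'$ and ($*$) give
\[\dim U' \geq d' - s' + 1 \geq (r - 1)s' + r + 1 \geq \max(2r, 2s' + 4).\]
The same holds for $U''$. The situation is symmetric, so we may assume $\dim U' \geq \dim U''$; then $\dim U' \geq 2\max(s', s'') + 4 \geq s + 4$.

By Noether normalization, a homogeneous ideal of height at most $2$ contains at most $\binom{r + 1}{2} - \binom{r - 1}{2} = 2r - 1$ independent quadrics. So $U''$ contains a regular sequence of three quadrics. Their relations of degree $4$ are spanned by the three Koszul relations. Therefore
\[\dim V \geq \dim U' U'' \geq 3 \dim U' - 3 \geq (\dim U' + \dim U'') + (s + 1) \geq d + 3,\]
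contradicting \eqref{small}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{hilb} and~\ref{univ}]
Since $\Gamma$ spans $H$, we may assume $m \geq 2$. We always have $\dim V \leq \binom{r + 1}{2} + \delta(V)$. So if \eqref{exc} fails, then $d - s + \delta(V) \geq \min(\dim V, d)$, and Theorem~\ref{main} gives maximal rank for every $V$.

Suppose \eqref{exc} holds. Since $\delta(S_2) = 0$, the rank on $S_2$ is $d - s$, which is not maximal. By \eqref{rho}, we have $(r - 1)s + r \leq d - s < \binom{r + 1}{2}$, so $s < r/2$. For $m \geq 3$, it follows that
\[\delta(S_m) = \dim S_m - \dim S_2 \geq \binom{r + 1}{3} > s,\]
and so the rank on $S_m$ is $\min(\dim S_m, d)$.
\end{proof}

\end{document}
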